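\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\bar{G}}
\newcommand{\LL}{{\rm L}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Affine groups with many primitive suborbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite non-regular primitive group is extremely primitive if all of its nontrivial suborbits are primitive. Burness and Lee finished the classification of these groups by settling the affine case. We study affine groups of degree $n$ under the much weaker assumption that more than $n^{1-\delta}$ points lie in primitive suborbits, where $\delta>0$ is an absolute constant. We show that every such group is induced from a member of one of fifteen explicit families. Thirteen of the families account for all groups of large degree in which a fixed positive proportion of the points lie in primitive suborbits. As a consequence, a non-regular primitive affine group of large degree is extremely primitive as soon as fewer than $2(\sqrt{n}-1)$ points lie in imprimitive suborbits. This bound is sharp.
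\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a primitive group on a finite set $\Omega$ of size $n$, and assume that the stabiliser $H$ of a point $\alpha$ is nontrivial. By a \emph{suborbit} we mean an orbit of $H$ on $\Omega\setminus\{\alpha\}$, and we call it \emph{primitive} if $H$ acts primitively on it. Let $\pi(G)$ be the number of points lying in primitive suborbits, and put $\beta(G)=n-1-\pi(G)$. The group $G$ is \emph{extremely primitive} if $\beta(G)=0$.

These groups were considered by Manning \cite{Man} and named by Mann, Praeger and Seress \cite{MPS}, who proved that they are almost simple or affine. The almost simple ones were determined in \cite{BPS1,BPS2,BT1}. The affine ones were found in \cite{MPS} up to finitely many possible exceptions. After further work of Burness and Thomas \cite{BT2}, Burness and Lee \cite[Theorem 1]{BL} showed that there are no exceptions. Lee and Verret \cite{LV} later corrected the description of the soluble examples.

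It is natural to ask what remains of this classification if only some of the points are required to lie in primitive suborbits. We answer this for affine groups of large degree. Thus $G=V{:}H$, where $V$ is a vector space of size $n$ over a prime field $\F_p$ and $1\ne H\le{\rm GL}(V)$ is irreducible. We say that $(H,V)$ is \emph{induced} from $(X,U)$ if $H$ transitively permutes the summands of a decomposition $V=U_1\oplus\cdots\oplus U_k$, where $k\ge1$, and the stabiliser of $U=U_1$ induces the group $X$ on $U$.

\begin{theorem}\label{t:1}
There is an absolute constant $\delta>0$ with the following property. If $G=V{:}H$ is a primitive affine group of degree $n$ and $\pi(G)>n^{1-\delta}$, then $(H,V)$ is induced from a pair in Table \ref{tab}.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{rlll}\hline
 & {\rm soc}(X) & U & \mbox{Conditions}\\ \hline
1 & Z_r & \F_{p^d} & X=Z_r{:}Z_e\le\Gamma\LL_1(p^d)\\
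2 & {\rm Alt}_m & \mbox{fully deleted permutation module} & p=2\\
3 & \LL_m(2),\ \Sp_m(2) & W & \\
4 & \LL_m(2) & W\oplus W^* & X=\LL_m(2).2\\
5 & \Omega_m^{\pm}(q) & W & p=2,\ m\ge6\\
6 & \Sp_6(q) & \mbox{spin module} & p=2\\
7 & E_6(q) & \F_q^{27} & \\
8 & \LL_m(q) & \Lambda^2W & m\ge6\mbox{ even}\\
  & & S^2W & p\ne2,\ m\ge3\\
9 & \LL_m(q^2) & \mbox{Hermitian $m\times m$ matrices} & \\
10 & \LL_m(q)^2 & W_1^*\otimes W_2 & \\
11 & \LL_m(q) & W^*\otimes W^{\sigma} & |\sigma|\mbox{ an odd prime}\\
12 & \LL_3^{\pm}(q),\ {\rm PSp}_6(q),\ F_4(q) & \F_q^{7},\ \F_q^{13},\ \F_q^{25}\mbox{ respectively} & p=3\\
13 & {}^3D_4(q) & \F_q^{26} & p=2\\ \hline
14 & \LL_m(q)^y & \bigoplus_{i\in\mathbb{Z}/y}W_i^*\otimes W_{i+1} & y\mbox{ an odd prime}\\
15 & \mbox{classical} & \mbox{a heart} & p\mbox{ divides }m\\ \hline
\end{array}
\]
\caption{The pairs $(X,U)$ in Theorem \ref{t:1}}\label{tab}
\end{table}

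In the table, $q$ is a power of $p$ and $U$ is described as a module over $\F_p$ for ${\rm soc}(X)$, up to automorphisms of this group. Only those parameters are allowed for which ${\rm soc}(X)$ itself acts, and not just a covering group. We write $W$ for the natural module, of dimension $m$, and $W_i$ for that of the $i$th simple factor, while $\sigma$ is an automorphism of $\F_q$. In row 1, $r$ is a prime, $p$ has order $d$ modulo $r$, and $Z_e$ acts faithfully on $Z_r$. A \emph{heart} is the largest composition factor of $W\otimes W^*$ for a linear or unitary group, or of $\Lambda^2W$ or $S^2W$ for a symplectic or orthogonal group.

\begin{theorem}\label{t:2}
Fix $\varepsilon>0$. If $G=V{:}H$ is a primitive affine group of sufficiently large degree $n$ and $\pi(G)\ge\varepsilon n$, then $(H,V)$ is induced from a pair in rows $1$--$13$ of Table \ref{tab}.

Conversely, each of rows $1$--$13$ contains an infinite sequence of groups with $\pi(G)/n$ bounded away from zero, and each of rows $14$ and $15$ contains one with $\pi(G)=n^{1-o(1)}$.
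\end{theorem}

For comparison, \cite{BL,LV} show that all but finitely many extremely primitive affine groups lie in rows 1--3, or in row 5 with $q=2$. The other families exhibit behaviour that extreme primitivity forbids. For example, rows 7--10 contain insoluble groups in every characteristic with $\pi(G)/n\to1$, and rows 11, 12 and 13 contain sequences with $\pi(G)/n\ge\lambda-o(1)$ for $\lambda=1/168$, $1/3$ and $1/4$ respectively.

Our third result says exactly how far the hypothesis of the affine classification can be relaxed, in large degree, without changing its conclusion.

\begin{theorem}\label{t:3}
Let $G=V{:}H$ be a non-regular primitive affine group of sufficiently large degree $n$. Then either $G$ is extremely primitive, or
\[
\beta(G)\ge2(\sqrt{n}-1).
\]
Equality holds if and only if $V=U_1\oplus U_2$, where $H$ interchanges the summands and the imprimitive suborbits cover precisely the nonzero vectors of $U_1\cup U_2$. This occurs for the groups in row $4$.
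\end{theorem}

It follows that there is an absolute constant $c>0$ such that, in every degree, the non-regular primitive affine groups with $\beta(G)<c\sqrt{n}$ are exactly those of \cite[Theorem 1(ii)]{BL}, as corrected in \cite{LV}.

We do not compute the constants in these results, so in small degree they do not replace \cite{BL}. We also leave open whether the inequality in Theorem \ref{t:3} holds for every $n$, and whether it holds for primitive groups that are not affine. The product action of ${\rm Sym}_m\wr{\rm Sym}_2$ has $\beta(G)=2(\sqrt n-1)$ as well.

Let us outline the proof. As in \cite[Lemma 4.1]{MPS}, we have
\[
\pi(G)=\sum_{M}\left(|C_V(M)|-1\right),
\]
where $M$ runs over the maximal subgroups of $H$. The reductions in \cite{MPS} to $p=2$ and to almost simple $H$ use the primitivity of every suborbit, and Table \ref{tab} shows that they fail here. Instead, we sharpen the bound $|C_V(M)|\le n^{1/2}$ of \cite{MPS} to $n^{1/3}$ when ${\rm soc}(H)$ is nonabelian. Bounds from \cite{GLT,LMS} on the number of classes of maximal subgroups then show that a single class contributes $n^{1-o(1)}$ vectors, which forces $V$ to be small compared with ${\rm soc}(H)$. Non-simple socles are handled by estimating ranks of matrices, and classical groups of large rank by Aschbacher's theorem. In bounded rank we use the generic stabilisers found by Guralnick and Lawther \cite{GL}, whose estimates for fixed spaces were already applied in \cite{BL}. Rows 12 and 13 come from twisted forms of disconnected generic stabilisers in their tables. The proof depends on the classification of finite simple groups.

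\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:proof}

Call $v\in V$ \emph{primitive} if $H_v$ is maximal in $H$, and write $\pi(H)=\pi(G)$ for the number of primitive vectors. Assume that there is such a vector $v$, and put $S={\rm soc}(H)$. The orbit $v^H$ spans $V$, so $H$ acts faithfully and primitively on it. Hence $S$ is a direct product of isomorphic simple groups, and
\[
v^S=v^H,\qquad H=SH_v.
\]
The letter $c$ denotes a positive constant, not always the same one. It is absolute, except that it may depend on the bound for the rank when the rank is assumed to be bounded.

If $S$ is nonabelian, let $\Gamma$ be the graph on its simple factors in which two factors are adjacent if both act nontrivially on some irreducible $S$-submodule of $V$. We say that $(H,V)$ is \emph{basic} if it lies in row 1 of Table \ref{tab}, or if $S$ is nonabelian and $\Gamma$ is connected.

\begin{lem}\label{l:red}
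The pair $(H,V)$ is induced from a basic pair $(X,U)$, by means of a decomposition $V=U_1\oplus\cdots\oplus U_k$ such that each component of a primitive vector is primitive for the group induced on its summand. In particular, $\pi(H)\le\pi(X)^k$.
\end{lem}

\begin{proof}
If $S$ is abelian, let the $U_i$ be its homogeneous components. Otherwise let $U_i=[V,S_i]$, where $S_i$ is the product of the factors in the $i$th component of $\Gamma$. In both cases $H$ permutes the $U_i$ transitively, and the group $X$ induced on $U_1$ is irreducible. Let $v=\sum v_i$ be primitive. Since $v^S=v^H$ spans $V$, the orbit $v_1^S=v_1^X$ spans $U_1$.

If $S$ is abelian, it induces a group of prime order $r$ on $U_1$. So $X$ acts faithfully on an orbit of length $r$, the vector $v_1$ is primitive, and $X=Z_r{:}Z_e\le{\rm AGL}_1(r)$. As a module for $Z_r$, the space $U_1$ is cyclic and homogeneous, hence irreducible. Thus $(X,U_1)$ is in row 1.

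If $S$ is nonabelian, then $v^H=v_1^S\times\cdots\times v_k^S$. A nontrivial $X$-invariant partition of the first factor can be transported by $H$ to the others, and the product of these partitions would be $H$-invariant. So $v_1$ is primitive. If $k>1$, we finish by applying induction to $(X,U_1)$.
\end{proof}

Now suppose that $S=T_1\times\cdots\times T_y$, with each $T_i$ isomorphic to a nonabelian simple group $T$. Let $M$ be the stabiliser of a primitive vector and put $D=M\cap S$. By Clifford's theorem, $V=V_1\oplus\cdots\oplus V_t$, where the $V_i$ are irreducible $\F_pS$-modules which are conjugate under $H$.

\begin{lem}\label{l:fix}
The following hold.
\begin{itemize}
\item[(i)] $|C_V(M)|\le n^{1/3}$.
\item[(ii)] Each projection $V\to V_i$ embeds $C_V(M)$ in $C_{V_i}(D)$.
\item[(iii)] No $M$-invariant subgroup lies strictly between $D$ and $S$.
\end{itemize}
\end{lem}

\begin{proof}
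As $S$ is nonabelian, the action of $H$ on $H/M$ is neither regular nor Frobenius. So there are distinct conjugates $M_1,M_2$ of $M$ with $M_1\cap M_2\ne1$, and a third conjugate $M_3$ which does not contain $M_1\cap M_2$. Then $H=\langle M_1,M_2\rangle=\langle M_1\cap M_2,M_3\rangle$, so the sum of the three spaces $C_V(M_i)$ is direct. This gives (i). If $0\ne v\in C_V(M)$, then $v^S$ spans $V$, so $v$ lies in no proper $S$-submodule. This gives (ii). Finally, if $D<K<S$ and $M$ normalises $K$, then $M<KM<H$.
\end{proof}

By the O'Nan--Scott theorem \cite{AS,LPS}, applied to $H$ acting on $H/M$, one of the following holds.
\begin{itemize}
\item[(a)] $D=R_1\times\cdots\times R_y$, where the $R_i$ are conjugate under $M$, and $R_1\ne1$ is the intersection of $T_1$ with a core-free maximal subgroup of the almost simple group $N_H(T_1)/C_H(T_1)$.
\item[(b)] $D$ is a product of full diagonal subgroups, one for each part of an $H$-invariant partition of the factors. Either $H$ has two minimal normal subgroups and each part consists of one factor from each, or $H$ is transitive on the factors and the parts are minimal blocks of size at least $2$.
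\item[(c)] $D=1$, the group $H$ is transitive on the factors, and $N_M(T_1)$ induces all inner automorphisms of $T_1$. In particular, $T$ is a section of the group induced by $H$ on the set of factors.
\end{itemize}
In case (a), $R_i$ is self-normalising in $T_i$, and it is generated by four elements \cite[Theorem 2]{BLS}. If $y=1$ we are in case (a), and $D$ is nonabelian. Indeed, otherwise Lemma \ref{l:fix}(iii) gives $N_T(P)=D$ for every nontrivial Sylow subgroup $P$ of $D$, contrary to Burnside's transfer theorem.

\begin{lem}\label{l:classes}
The stabilisers of the primitive vectors form at most $(\log n)^c$ conjugacy classes of $H$.
\end{lem}

\begin{proof}
Since $\log_2|S|\le(\log_2n)^2$, a bound that is polynomial in $\log|S|$ will do. An almost simple group with socle of Lie type of rank $\ell$ over $\F_q$ has $O(\ell^6+\ell\log\log q)$ classes of core-free maximal subgroups \cite[Theorem 1.2]{GLT}, and one with socle ${\rm Alt}_m$ has $O(m)$ \cite{LMS}. This deals with (a), where the class of $R_1$ determines those of $D$ and of $M=N_H(D)$.

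In (b), the class of $D$ is determined by a second factor $T_i$ in the part containing $T_1$, together with an isomorphism $T_1\to T_i$ modulo inner automorphisms. This is because the $H$-images of $\{T_1,T_i\}$ connect each part. So there are at most $y|{\rm Out}(T)|$ classes.

In (c), the class of the complement $M$ is determined by the $T_1$-class of the homomorphism $N_H(T_1)/S\cong N_M(T_1)\to{\rm Aut}(T_1)$; see \cite[Theorem 2]{AS}. Its kernel is the centraliser of a nonabelian chief factor. As $H/S\le{\rm Out}(T)\wr{\rm Sym}_y$, there are at most $y^2$ possible kernels, and each gives at most $|{\rm Out}(T)|$ classes.
\end{proof}

We also need some facts about classical groups. When we speak of the action of $D$ on $W$, we mean that of its preimage in the quasisimple matrix group. Orthogonal groups of dimension $3$, $5$ and $6$ are allowed.

\begin{lem}\label{l:class}
Let $S=T$ be a sufficiently large classical group over $\F_q$, with natural module $W$ of dimension $m$. Assume that $H$ involves neither triality nor an exceptional graph automorphism of $\Sp_4(q)$.
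\begin{itemize}
\item[(i)] Suppose that $D$ is not absolutely irreducible on $W$. Then $D$ is the stabiliser of a subspace or a pair of subspaces of $W\otimes\bar\F_q$. Its index is at most $cq^{m^2/2}$ if $T=\LL_m^\pm(q)$, and at most $cq^{m^2/4}$ otherwise. If $T=\LL_m^\pm(q)$ or $q$ is even, then $D$ contains a maximal torus of $T$, unless $(T,D)=(\Omega_m^\pm(q),\Sp_{m-2}(q))$.
\item[(ii)] Suppose that $T=\LL_m^\pm(q)$ and $D$ is absolutely irreducible. If $D$ fixes a nonzero form which is alternating $(m\ge3)$, symmetric $(m\ge3$, $q$ odd$)$ or Hermitian $(T$ linear$)$, then $D$ has type $\Sp_m(q)$, ${\rm O}_m(q)$ or ${\rm U}_m(q^{1/2})$ respectively.
\item[(iii)] Suppose that $T=\LL_m(q)$ and $D$ is absolutely irreducible, with all traces in a proper subfield. Then $D$ is a subfield subgroup of type $\LL_m(q_0)$, where $q=q_0^r$ and $r$ is prime.
\end{itemize}
\end{lem}

\begin{proof}
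For (i) we use Aschbacher's theorem and the descriptions in \cite[Chapter 4]{KL} and \cite[Chapter 8]{BHR}. Either $M$ lies in the class $\mathcal{C}_1$, or it stabilises a decomposition of $W\otimes\bar\F_q$ into two summands of equal dimension, and the assertions can be read off. In (ii), Schur's lemma shows that the form is unique up to a scalar. In (iii), the span of $D$ over the subfield is a full matrix algebra. So in both cases $M$ normalises the corresponding classical or subfield subgroup, and Lemma \ref{l:fix}(iii) applies.
\end{proof}

Most of this section is devoted to the following statement.

\begin{thm}\label{t:seq}
Every sequence of basic pairs $(H,V)$ with $n\to\infty$ and $\pi(H)=n^{1-o(1)}$ has a subsequence which either lies in rows $1$--$13$, or lies in rows $14$--$15$ and satisfies $\pi(H)/n\to0$.
\end{thm}

This implies Theorem \ref{t:1}. Indeed, it gives $\delta>0$ such that every basic pair of large degree with $\pi(X)>|U|^{1-\delta}$ is in the table. Since $\pi(X)\le|U|-1$, we can exclude the remaining degrees by decreasing $\delta$, and then we apply Lemma \ref{l:red}. It also implies the first part of Theorem \ref{t:2}. For if $\pi(H)\ge\varepsilon n$, then $\pi(X)\ge\varepsilon|U|$ and $(1-1/|U|)^k\ge\varepsilon$, so $|U|$ tends to infinity with $n=|U|^k$.

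Fix a sequence as in Theorem \ref{t:seq}; we pass to subsequences without comment. We may assume that $S$ is nonabelian. Let $\Sigma$ be the set of vectors whose stabiliser is conjugate to $M$. By Lemma \ref{l:classes}, we can choose $M$ so that $|\Sigma|\ge\pi(H)/(\log n)^c$. Then
\begin{equation}\label{e:1}
|S:D|\,|C_V(M)|\ge|\Sigma|=n^{1-o(1)},
\end{equation}
and Lemma \ref{l:fix}(i) gives
\begin{equation}\label{e:2}
|S:D|\ge n^{2/3-o(1)}.
\end{equation}

\begin{prop}\label{p:nonsimple}
Theorem \ref{t:seq} is true when $y\ge2$.
\end{prop}

\begin{proof}
Let ${\rm End}_S(V_1)=\F_Q$. Over this field, $V_1=A_1\otimes\cdots\otimes A_s$, where the $A_i$ are nontrivial absolutely irreducible modules for $s$ distinct factors of $S$. Here $s\ge2$, as $\Gamma$ is connected. If $a$ is the least dimension of an $A_i$, then
\begin{equation}\label{e:3}
|T|\le|\SL_a(Q)|<Q^{a^2-1},\qquad n\ge Q^{ta^s}.
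\end{equation}
We will use the fact that $|T|\ge Q^{(1-o(1))(a^2-1)}$ forces $T\cong\SL_a(Q)$. If $a$ is bounded, this holds because proper subgroups have index greater than $Q$ when $Q$ is large. Otherwise, it holds because proper irreducible subgroups have order at most $Q^{a^2/2+O(a)}$ \cite{Lie}.

\case{Case 1. $D$ is of type {\rm (a)}.}

Regard a summand $V_j$ as a space $A\otimes B$ of $a\times b$ matrices, where $A$ is a module for one factor $T_i$. Then $b\ge a^{s-1}\ge sa/2$. Let $h\ge1$ be the codimension of $C_A(R_i)$ in $A$. There are at most $Q^{2ha}$ matrices $g$ such that $g-1$ has rank at most $h$. Since $R_i$ is self-normalising and has four generators, counting its conjugates gives $|T_i:R_i|\le Q^{8ha}$. Now $y\le st$, so \eqref{e:2} yields
\[
8ha\cdot st\ge\log_Q|S:D|\ge tab/2\ge sta^2/4.
\]
Thus $h\ge a/32$.

The component in $V_j$ of a vector of $\Sigma$ has rank at most $a-h$. The proportion of matrices with this property is at most $3/4$, and it is also at most
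\[
4Q^{-h(b-a+h)}\le4|V_j|^{-1/1024}.
\]
So it is at most $|V_j|^{-\eta}$ for an absolute constant $\eta>0$. This holds for every $j$, whence $|\Sigma|\le n^{1-\eta}$, contrary to \eqref{e:1}.

\case{Case 2. $D$ is of type {\rm (b)} or {\rm (c)}, and $t=1$.}

Here $y=s$, and \eqref{e:2} and \eqref{e:3} give $s\le4$. This excludes type (c), so $|S:D|\le|T|^{s-1}$. By \eqref{e:2} again, either $s=2$, or $s=3$ and every $A_i$ has dimension $2$.

In the latter case $T\cong\SL_2(2^e)$ and $Q$ is even. As a module for $D\cong T$, the product $A_2\otimes A_3$ is irreducible or has a trivial submodule. So $C_V(D)={\rm Hom}_D(A_1^*,A_2\otimes A_3)$ has dimension at most $1$, and $|\Sigma|\le Q^7=n^{7/8}$, a contradiction.

If $s=2$, then $A_2\cong A_1^*$ as $D$-modules and $|C_V(D)|=Q$. Now \eqref{e:1} forces $T\cong\SL_a(Q)$, and we are in row 10.

\case{Case 3. $D$ is of type {\rm (b)} or {\rm (c)}, and $t\ge2$.}

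By Lemma \ref{l:fix}(ii), $D$ fixes a nonzero vector in each $V_j$. So in type (b), if one factor acts nontrivially on $V_j$, then so does another in the same part. It follows that, whether or not $H$ is transitive on the factors, every factor acts nontrivially on the same number $z$ of the $V_j$. We have $ts=yz$, and $z\ge2$ since $\Gamma$ is connected. By \eqref{e:3},
\[
\frac{\log|S|}{\log n}<\frac{s(a^2-1)}{za^s}.
\]
Hence \eqref{e:2} gives $s=2$ and $z\le3$. If $z=3$, then $|S|<n^{2/3}$. As $|C_V(M)|\le n^{1/t}$, we deduce from \eqref{e:1} that $t=3$ and $y=2$. But then $|S:D|=|S|^{1/2}$, contrary to \eqref{e:2}.

So $z=2$, and the $V_j$ are the edges of a cycle on the $y=t$ factors. In particular, $H$ induces a soluble group on the factors, which excludes type (c). Adjacent factors lie in the same part, so $D\cong T$. Moreover $A_2\cong A_1^*$ as $D$-modules, and $|C_V(M)|\le Q$. Therefore $n=Q^{ya^2}$ and
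\[
|\Sigma|\le|T|^{y-1}Q<nQ^{2-y-a^2}.
\]
It follows that $\pi(H)/n\to0$. By \eqref{e:1}, both $y$ and $a$ tend to infinity and $T\cong\SL_a(Q)$. Also $y$ is prime, because $H$ is primitive on the factors.

Identify the factors by means of $D$. Up to a field automorphism, each $V_j$ is $W_i^*\otimes W_{i+1}$ or its dual, and this orients the edges of the cycle. An element of $H$ preserves all of these orientations or reverses them all. A rotation of odd order $y$ must preserve them, so we are in row 14.
\end{proof}

From now on $S=T$ is simple. By \eqref{e:2} we have $|T|\to\infty$, so $T$ is not sporadic.

\begin{prop}\label{p:alt}
Theorem \ref{t:seq} is true when $T$ is alternating, or of Lie type in characteristic other than $p$.
\end{prop}

\begin{proof}
By \eqref{e:2}, $\dim V=O(\log|T|)$. In cross characteristic this contradicts the bounds of Landazuri and Seitz \cite{LS}. If $T={\rm Alt}_m$, it implies that $V_1$ is the fully deleted permutation module, since all other nontrivial irreducible modules have dimension at least $cm^2$ \cite{Ja}.

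A nonzero vector of $C_{V_1}(D)$ is represented by a nonconstant function $\{1,\dots,m\}\to\F_p$ which each element of $D$ changes by a constant. This function is fixed by $D'\ne1$, so $D'$ is an intransitive normal subgroup of $M$. Hence $M$ is not primitive on $\{1,\dots,m\}$, and it is not a wreath product with three or more blocks. So $M$ is the stabiliser of a partition into two parts, and $D'$ has at most three orbits. Thus $|\Sigma|\le2^mp^3$, whereas $n\ge p^{t(m-2)}$. By \eqref{e:1}, $p=2$ and $t=1$, which is row 2.
\end{proof}

We may now assume that $T$ is the simple quotient of $\G^F$, where $\G$ is a simply connected simple algebraic group over $\bar\F_p$ and $F$ is a Steinberg endomorphism. We postpone the Suzuki and Ree groups to Proposition \ref{p:ree}. For the other groups, define $q$ as usual, so that $|T|\le q^{\dim\G}$. We do not distinguish between subgroups of $T$ and their preimages in $\G^F$.

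By Steinberg's theorems (see \cite[5.4.6 and 5.4.7]{KL}), an absolutely irreducible constituent of $V_1$ is a tensor product of $j\ge1$ twists of an irreducible $\G$-module $A$ of dimension $a$, in such a way that $|V_1|=q^{\kappa a^j/j}$. Here $\kappa$ is the order of the graph automorphism defining $T$ if $T$ is twisted and this automorphism moves $A$, and $\kappa=1$ otherwise. So \eqref{e:2} gives
\begin{equation}\label{e:4}
t\kappa a^j/j\le\left(\tfrac32+o(1)\right)\dim\G.
\end{equation}
All the lists of modules below come from comparing \eqref{e:4} with the tables of L\"ubeck \cite{Lub}. Note that $Z(\G)^F$ acts trivially on $V$. In particular, spin modules with $j=1$ arise only when $p=2$, unless $T={}^3D_4(q)$.

\begin{prop}\label{p:tensor}
Theorem \ref{t:seq} is true when $j\ge2$, and when $A$ is not a twist of a $p$-restricted module.
\end{prop}

\begin{proof}
Here $\kappa=1$ by \eqref{e:4}. Write $q=Q^j$.

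\case{Case 1. $j\ge3$.}

Then $t=1$, $T=\LL_m(q)$ and $A=W$, where $(m,j)$ is $(2,3)$, $(2,4)$, $(3,3)$ or $(4,3)$. We first show that $D$ is a subfield subgroup. Note that $q\ne p,p^2$.

If $m=2$, every other possibility for $D$ contains a torus of order $q\pm1$ in $\SL_2(q)$. This torus fixes no nonzero vector, because the weights $\pm1\pm Q\pm\cdots\pm Q^{j-1}$ are nonzero and have absolute value less than $q-1$. If $m\ge3$, then $D$ is absolutely irreducible on $W$, by \eqref{e:2} and Lemma \ref{l:class}(i). Hence $|C_V(D)|\le Q^m$, and \eqref{e:1} gives
\[
|D|\le Q^{3(m^2-1)+m-m^3+o(1)}.
\]
So $m=3$ and $|D|=q^{o(1)}$, and the claim follows from \cite[Tables 8.3 and 8.4]{BHR}.

Let $D$ have type $\LL_m(q^{1/r})$, with $r$ prime. If $r$ does not divide $j$, then $D$ is irreducible on $V$ by the tensor product theorem, which is absurd. So $r$ divides $j$, and $m=2$. If $j=3$, the split torus of $D$ has weights $\pm1,\pm3$ and fixes no nonzero vector. If $j=4$, then $|T:D|\le cQ^6$, contrary to \eqref{e:2}.

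\case{Case 2. $j=2$.}

Now $V_1$ is the space of Hermitian forms on $\F_q^a$, of size $Q^{a^2}$. If $T=\LL_m(q)$ and $A=W$, then Lemma \ref{l:class}(i),(ii) gives $|T:D|\le c|V_1|$. So $t=1$ and we are in row 9.

Otherwise $t=1$, and $A$ is either the natural module of a symplectic or orthogonal group, or the $6$-dimensional module for $G_2(q)$ with $q$ even. By \eqref{e:2}, $D$ is absolutely irreducible on $A$. For the classical groups this follows from Lemma \ref{l:class}(i). For $G_2(q)$ we have $|D|\le q^{2+o(1)}$, so $D$ is a subfield subgroup \cite[Table 8.30]{BHR}. Thus $|C_V(D)|=Q$.

For $G_2(q)$ this gives $|\Sigma|\le Q^{29}=n^{29/36}$. In the classical cases, a nonzero $v\in C_V(M)$ and the defining bilinear form together determine a semilinear bijection of $\F_q^a$ whose centraliser is $D=T_v$. By Schur's lemma, its square is a scalar and it preserves the defining form up to a scalar. So $D$ is a symplectic or orthogonal group of dimension $a$ over $\F_Q$, and $|\Sigma|\le cQ^{\dim\G+1}\le cn^{11/16}$. Both bounds contradict \eqref{e:1}.

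\case{Case 3. $j=1$.}

Here $t=1$, $T=\LL_m(q)$ and $n=q^{m^2}$. Moreover, $V=W^*\otimes W^\sigma$ with $\sigma\ne1$, or $m\ge3$ and $V=W\otimes W^\sigma$ with $\sigma^2\ne1$. Again $D$ is absolutely irreducible on $W$. A nonzero fixed vector is a $D$-isomorphism from $W$, respectively $W^*$, to $W^\sigma$. So the traces of $D$ are fixed by $\sigma$, respectively $\sigma^2$, and $D$ has type $\LL_m(q^{1/r})$ by Lemma \ref{l:class}(iii). If $m\ge3$, then $W^*$ is not a Galois conjugate of $W$ for this subgroup. Hence $V=W^*\otimes W^\sigma$ and $\sigma$ has prime order $r$. Finally $r\ne2$ by \eqref{e:2}, and we are in row 11.
\end{proof}

In the next two propositions we may therefore assume that $j=1$ and $A$ is $p$-restricted.

\begin{prop}\label{p:large}
Theorem \ref{t:seq} is true when the rank of $\G$ tends to infinity.
\end{prop}

\begin{proof}
By \eqref{e:4} and \cite[Theorem 5.1]{Lub}, there are three cases, up to duality.

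\case{Case 1. $A=W$.}

The group $D$ fixes a nonzero vector of $W$. By Lemma \ref{l:fix}(iii), it is the full stabiliser in $T$ of $C_W(D)$, unless $T$ is linear and $H$ involves a graph automorphism. In that event it is the full stabiliser of the pair $C_W(D)$, $[W,D]$. In both cases the stabiliser acts trivially on $C_W(D)$. By Witt's lemma, $C_W(D)$ is a $1$-space, and either $q=2$ and $T$ is not unitary, or $q$ is even and $T$ is orthogonal.

In the first case $|\Sigma|\le q|W|$, so $t=1$ and we are in row 3 or 5. In the second, $H=\LL_m(2).2$ and $|\Sigma|\le2|W|^2$. So $V=W\oplus W^*$, which is row 4.

\case{Case 2. $T=\LL_m^\pm(q)$ and $A=\Lambda^2W$ or $S^2W$, with $p$ odd in the latter case.}

By Lemma \ref{l:class}(i),(ii), $|T:D|\le cq^{m(m+1)/2}$. So $t=\kappa=1$ by \eqref{e:2}, and $T$ is linear. We are in row 8, unless $A=\Lambda^2W$ and $m$ is odd. In that case a nonzero $v\in C_V(M)$ is a degenerate form, and $D=T_v$ is the full stabiliser of its radical. This forces $v$ to have rank $2$, so $|T:D|\le cq^{2m}$, contrary to \eqref{e:2}.

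\case{Case 3. $A$ is a heart.}

Since $|V_1|=|T|^{1+o(1)}$, we have $t=1$, and $D$ is absolutely irreducible on $W$ by \eqref{e:2} and Lemma \ref{l:class}(i). The module $A$ is a space of $m\times m$ matrices modulo scalars, with $T$ acting by conjugation. A nonzero $v\in C_V(M)$ is thus represented by a nonscalar matrix $x$ with $x^g=x+\theta(g)I$ for $g\in D$, where $\theta\colon D\to\bar\F_p$ is an additive character. By Schur's lemma, $\theta\ne0$ and $\theta$ determines $v$. Taking traces shows that $p$ divides $m$, so we are in row 15. Also $|C_V(M)|\le q^4$, because $D$ has four generators.

The group $M$ preserves the decomposition into generalised eigenspaces of $x$, so $D$ is its full stabiliser. Moreover, $D$ induces the regular elementary abelian group $\theta(D)$ on the summands. Hence $M$ is an imprimitive or field extension subgroup with exactly $p$ summands.

If $T=\LL_m^\pm(q)$, then $|T:D|\le cq^{m^2(1-1/p)}$ with $p\le m$, and $n=q^{m^2-2}$. If $T$ is symplectic, or orthogonal with $p=2$, then $|T:D|\le cq^{m^2(1-1/p)/2}$ with $p\le m/2$, and $n\ge q^{m(m-1)/2-2}$. If $T$ is orthogonal and $p$ is odd, then $A$ comes from $S^2W$, so $n=q^{m(m+1)/2-2}$ and $|T|\le q^{m(m-1)/2}$. In all cases $|\Sigma|\le cnq^{6-m/2}$, and thus $\pi(H)/n\to0$.
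\end{proof}

It remains to treat groups of bounded rank. Here $q\to\infty$, and there are only finitely many possibilities for the highest weight of $A$. Let $Y$ be an $F$-stable maximal torus of $\G$. A weight that is trivial on $Y^F$ lies in the image of $F-1$ on the character lattice. So for large $q$:
\begin{equation}\label{e:torus}
\mbox{the fixed space of $Y^F$ on $A$ is the zero weight space of $Y$.}
\end{equation}

Guralnick and Lawther \cite[Theorem 1]{GL} prove that $A$ has a dense open subset of vectors whose stabilisers in $\G$ are all conjugate. We take this subset to be $\G$-invariant and call its vectors \emph{generic}. The generic stabilisers which are nontrivial modulo the kernel of the action are listed in \cite[Tables 1.1--1.3]{GL}, and we quote the entries as we need them. The non-generic vectors lie in a hypersurface of bounded degree. Indeed, there are finitely many cases for each $p$, and for large $p$ we can reduce the statement in characteristic zero modulo $p$.

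\begin{prop}\label{p:bounded}
Theorem \ref{t:seq} is true when $\G$ has bounded rank and $T$ is not a Suzuki or Ree group.
\end{prop}

\begin{proof}
Only $O(n/q)$ vectors have a non-generic component in $V_1$. By \eqref{e:1}, we may therefore assume that $M=H_v$, where the component $v_1$ of $v$ is generic. Put $C=\G_{v_1}$, so that $D\le C$.

If $\kappa\ge2$, then \eqref{e:4} leaves the following modules, up to graph automorphisms:
\begin{itemize}
\item $W$, $\Lambda^2W$ $(m\ge5)$, $S^2W$ $(p$ odd$)$ and $\Lambda^3W$ $(m=7)$ for ${\rm U}_m(q)$;
\item the half-spin modules for $\Omega_m^-(q)$, with $8\le m\le14$ and $p=2$;
\item the modules of dimension $27$ for ${}^2E_6(q)$ and $8$ for ${}^3D_4(q)$.
\end{itemize}
Each of these carries an invariant Hermitian or quadratic form, and none has a zero weight.

\case{Case 1. Either $t\ge2$, or $\kappa=1$ and $\G$ has a dense orbit on $A$.}

Suppose that $t\ge2$, and let $\rho\colon V\to V_1$ be the projection. Choose $x\in H$ which does not preserve its kernel. The maps $u\mapsto\rho(u)$ and $u\mapsto\rho(ux)$ have distinct maximal $S$-submodules as kernels, so together they map $V$ onto $V_1\times V_1$. If $u$ is primitive, then $ux\in u^T$, so its two images lie in the same $T$-orbit. Hence $T$ has an orbit on $V_1$ of size at least $|V_1|\pi(H)/n=|V_1|q^{-o(1)}$. This is incompatible with an invariant form as above, so $\kappa=1$. It also forces $\G$ to have a dense orbit on $A$, since otherwise every orbit has $O(q^{a-1})$ rational points.

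The modules with a dense orbit are $W$ for $\SL_m$ and $\Sp_m$, the module $\Lambda^2W$ for $\SL_m$ with $m$ odd, the half-spin module for $D_5$, and the $6$-dimensional module for $G_2$. In each case $C$ has a nontrivial unipotent radical, so $D$ lies in a proper parabolic subgroup of $T$. Also $p=2$ unless $T$ is linear. By Lemma \ref{l:class}(i), or by \cite[Tables 8.14 and 8.30]{BHR} for $\Sp_4(q)$ and $G_2(q)$, the group $D$ contains a maximal torus. But $A$ has no zero weight, which contradicts \eqref{e:torus}.

\case{Case 2. $t=1$ and $\kappa\ge2$.}

By \eqref{e:torus}, $D$ contains no maximal torus. If $T$ is unitary, it follows that $D$ is absolutely irreducible on $W$, so $A\ne W$. Moreover, $D$ fixes a bilinear form; for $\Lambda^3W$ this holds because $C=G_2$. By Lemma \ref{l:class}(ii), $D$ has type $\Sp_m(q)$ or ${\rm O}_m(q)$. This is impossible if $D\le G_2$, and otherwise it gives $|T:D|\le cn^{1/2}$, contrary to \eqref{e:2}.

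Next let $T=\Omega_m^-(q)$. We claim that $D$ is not absolutely irreducible on $W$. If $m=10$, then $C$ lies in a proper parabolic subgroup. If $m=14$, then $C^\circ=G_2G_2$ has composition factors of dimensions $6,6,1,1$, and we apply Clifford's theorem. If $m=8$ or $12$, the Clifford pairing of the two half-spin modules gives a nonzero $T$-equivariant quadratic map $V\to W\otimes\bar\F_p$, and we may choose $v$ outside its zero set. This proves the claim. By Lemma \ref{l:class}(i), $D=\Sp_{m-2}(q)$. But this subgroup is irreducible on $A$.

If $T={}^2E_6(q)$, then $|D|\ge|T|/n\ge cq^{24}$, so by \cite{Cr} the group $D$ has type $F_4(q)$ or $C_4(q)$, or is a subfield subgroup. If $T={}^3D_4(q)$, then by \cite[Table 8.51]{BHR} it is $G_2(q)$, ${\rm PGL}_3^\pm(q)$ or a subfield subgroup. In each list, the first group violates \eqref{e:2} and the others are irreducible on $A$.

\case{Case 3. $t=\kappa=1$ and $\G$ has no dense orbit on $A$.}

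Now $D=C^F$ and $C^\circ$ is reductive. The group $H$ acts semilinearly on $V$ over $\F_q$. Its elements extend to semilinear maps of $A$ which normalise the image of $\G$, and those coming from $M$ normalise $C$.

Suppose first that $C$ is finite. As $D$ is nonabelian, \cite[Table 1.1]{GL} leaves two possibilities. One is the module of highest weight $\omega_1+\omega_2$ for $\SL_4$ with $p=3$, on which $-1$ acts nontrivially. The other is $\Lambda^3W$ for $\LL_9(q)$ with $p=2$, where $D\le3^4.2$. Here $P=O_3(D)$ is abelian and $N_T(P)=D$, so $P$ is a Sylow $3$-subgroup of $T$. This is absurd, since $T$ contains ${\rm Alt}_9$.

So $C^\circ\ne1$. Put $N=N_{\G}(C^\circ)$. Lemma \ref{l:fix}(iii) gives
\begin{equation}\label{e:N}
D=C^F=N^F.
\end{equation}
In particular, $\dim N=\dim C$. This excludes $\Lambda^3W$ for $A_5$, the module of highest weight $\omega_3$ for $C_3$ with $p$ odd, the spin modules for $C_5$, $C_6$ and $D_6$, and the $56$-dimensional module for $E_7$. In each of these cases $C^\circ$ is semisimple and centralises a nontrivial torus.

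The other entries in which $C^\circ$ does not have maximal rank are as follows.
\begin{itemize}
\item The modules in rows 5--8 of Table \ref{tab}.
\item The natural orthogonal module of even dimension $m\ge6$, with $p$ odd. Here $-v\in v^T$, so $v$ is not primitive.
\item The module $\Lambda^3W$ for $\LL_7(q)$ and $\LL_8(q)$, and the spin module for $\Sp_8(q)$, with $C^\circ=G_2$, $A_2$ and $C_3$ respectively. By \cite[Chapter 8]{BHR}, no maximal subgroup $M$ gives such a group $D$.
\item The half-spin module for $\Omega_{14}^+(q)$, with $C^\circ=G_2G_2$. As in Case 2, $D$ is not absolutely irreducible on $W$. Its index is at least $cq^{63}$, contrary to Lemma \ref{l:class}(i).
\end{itemize}

Now suppose that $C^\circ$ has maximal rank, and put $\mathcal{W}=N/C^\circ$ and $E=C/C^\circ$. By \eqref{e:N} and the Lang--Steinberg theorem, $C_{\mathcal{W}}(F)\le E$. Also $C$ is not a torus, as $D$ is nonabelian. Set aside the module of highest weight $\omega_2$ for $D_\ell$ with $p=2$. In all the remaining entries, $F$ acts on $\mathcal{W}$ as conjugation by some $w\in\mathcal{W}$, so $w\in C_{\mathcal{W}}(w)\le E$. Moreover, one of the following holds:
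\begin{itemize}
\item $E=1\ne\mathcal{W}$;
\item $E$ is the centre of the Weyl group $\mathcal{W}$ of $G_2$, $E_7$ or $E_8$;
\item $E=2^2$ is normal in $\mathcal{W}={\rm Sym}_4$;
\item $E=Z_3$ and $\mathcal{W}={\rm Sym}_3$.
\end{itemize}
In the first three cases no element of $E$ has its centraliser inside $E$. The fourth case gives exactly the modules in row 12.

Finally, let $\G=D_\ell$ and $p=2$, with highest weight $\omega_2$. Then $C^\circ=Y$ is a maximal torus. If $\ell\ge5$, then $C=Y.2^{\ell-1}$ fixes $\ell$ nondegenerate $2$-spaces, and the index of $D$ is too large for Lemma \ref{l:class}(i). So $\ell=4$, $n=q^{26}$ and $E=2^3.2^2$. If $T={}^3D_4(q)$, we are in row 13. Otherwise \cite[Tables 8.50 and 8.52]{BHR} show that $T=\Omega_8^+(q)$ and $|Y^F|=(q^2+1)^2$, and that some $x\in M$ induces a symmetry of order $3$ of the Dynkin diagram. Here $Y$ is twisted by an element $w$ with $w^2=-1$.

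Since $|T:D|\le cq^{24}$, we have $|C_V(M)|\ge q^{2-o(1)}$. The zero weight space $V_0\cong\F_q^2$ contains $C_V(M)$, and a nontrivial semilinear map of $V_0$ fixes at most $q$ vectors. So $x$ is linear and acts trivially on $V_0$. Some power of $x$ acts on the character lattice of $Y$ as an element $g$ of order $3$ commuting with $w$. Elements of orders $3$ and $4$ in ${\rm GL}_2(\mathbb{Z})$ do not commute, so $g$ has no nonzero fixed vector on the lattice. The zero weight space is a section of ${\rm Lie}(Y)$ defined over $\F_2$, and therefore $g$ has two distinct eigenvalues on it. But our power of $x$ acts there as a scalar multiple of $g$, a contradiction.
\end{proof}

\begin{prop}\label{p:ree}
The group $T$ is not ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$.
\end{prop}

\begin{proof}
These groups have order less than $q^5$, $q^7$ and $q^{26}$. By \eqref{e:2}, \cite[5.4.7]{KL} and \cite{Lub}, $V$ is the minimal module over $\F_q$, of dimension $4$, $7$ or $26$. Its zero weight space has dimension $0$, $1$ or $2$. Subfield subgroups are irreducible on $V$, so $D$ contains a maximal torus by \cite[Tables 8.16 and 8.43]{BHR} and \cite{Mal}. By \eqref{e:torus}, this excludes ${}^2B_2(q)$. In the other two cases, \eqref{e:1} gives $|D|\le q^{1+o(1)}$ and $|D|\le q^{2+o(1)}$ respectively, so $D$ is the normaliser of a maximal torus.

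For ${}^2G_2(q)$, the group $D$ induces the element $-1$ of the Weyl group, which negates the zero weight space. For ${}^2F_4(q)$, it induces a group of order $12$, $48$ or $96$, which contains an element of order $3$. Since $F$ interchanges the classes $A_2$ and $\tilde A_2$, this element has type $A_2\tilde A_2$. It has no eigenvalue $1$ on the Lie algebra of the torus, of which the zero weight space is a section. In both cases $C_V(D)=0$, a contradiction.
\end{proof}

This establishes Theorem \ref{t:seq}. It remains to supply the examples in Theorem \ref{t:2}.

\begin{prop}\label{p:ex}
Each of rows $1$--$13$ contains an infinite sequence with $\pi(H)/n$ bounded away from zero. Each of rows $14$ and $15$ contains one with $\pi(H)=n^{1-o(1)}$.
\end{prop}

\begin{proof}
The groups in rows 2 and 3 of large degree, and those in row 1 with $e=1$, are extremely primitive \cite{MPS}. In row 4, the vectors outside $W\cup W^*$ form two orbits. Their stabilisers are those of an incident and a non-incident point--hyperplane pair, and both are maximal in $\LL_m(2).2$. So $\pi(H)=(2^m-1)^2$.

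In rows 5--13 we take $H=S$, fix $m$ and let $q\to\infty$. If a maximal subgroup $D$ fixes an $f$-dimensional $\F_q$-subspace pointwise, then $\pi(H)\ge(q^f-1)|S:D|$. For the maximality of the subgroups below, see \cite{BHR,Cr,KL}.

In rows 5--10 take $f=1$, and let $D$ be
\[
\Sp_{m-2}(q),\quad G_2(q),\quad F_4(q),\quad\Sp_m(q)\mbox{ or }{\rm SO}_m(q),\quad{\rm SU}_m(q),\quad\mbox{the diagonal subgroup},
\]
respectively. We assume that $(3,q-1)=1$ in row 7, and that $(m,q^2-1)=1$ in rows 8--10. In each case $\pi(H)/n\to1$. In row 11 take $S=\LL_3(2^r)$ and $D=\LL_3(2)$, with $r$ an odd prime. Then $D$ fixes the identity matrix, and $\pi(H)/n\ge1/168-o(1)$.

For rows 12 and 13 we use the notation of Proposition \ref{p:bounded}. In row 12, choose an $F$-stable conjugate of $C^\circ$ such that $F$ acts on $\mathcal{W}={\rm Sym}_3$ as a $3$-cycle. Then $D=N^F=C^F$ is the maximal subgroup
\[
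(q^2\pm q+1){:}3,\qquad\LL_2(q^3){:}3\qquad\mbox{or}\qquad{}^3D_4(q){:}3.
\]
It fixes the zero weight space, so $f=1$ and $\pi(H)/n\ge1/3-o(1)$. In row 13 take $D=N^F=(q^4-q^2+1).4$. A generator of $C_{\mathcal{W}}(F)\cong Z_4$ has square $-1$, so it induces a double transposition in ${\rm Sym}_4$ and lies in $E$. Hence $D\le C$, $f=2$ and $\pi(H)/n\ge1/4-o(1)$.

In row 14 take $H=\LL_m(2)\wr Z_y$. The stabiliser of $(I,\dots,I)$ is the maximal subgroup $\LL_m(2)\times Z_y$, whose index is $n^{1-o(1)}$ as $m,y\to\infty$. In row 15 take $H=\LL_p(p)$ and $W=\F_{p^p}$, and let $x$ be multiplication by a root of $X^p-X-1$. Then $x$ has trace zero, and the normaliser of a Singer cycle fixes it modulo scalars. This maximal subgroup has index $n^{1-o(1)}$ as $p\to\infty$.
\end{proof}

Theorems \ref{t:1} and \ref{t:2} are now proved.

\section{Proof of Theorem \ref{t:3}}\label{s:gap}

Let $n$ be large and suppose that $0<\beta(G)\le2(\sqrt n-1)$. We must show that $V$ has a decomposition as in the theorem; conversely, such a decomposition clearly gives equality. By the proof of Theorem \ref{t:2}, the pair $(X,U)$ given by Lemma \ref{l:red} lies in rows 1--13.

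Every component of a primitive vector is nonzero. If $k\ge3$, this gives $\beta(G)\ge n^{2/3}-1$, which is too large. If $k=2$, the $2(\sqrt n-1)$ nonzero vectors of $U_1\cup U_2$ are not primitive. All the other nonzero vectors must then be primitive, as required. So we may assume that $(H,V)$ itself lies in rows 1--13.

In row 1 we have $e>1$, since $\beta(G)>0$. The primitive vectors are the nonzero vectors fixed by a conjugate of $Z_e$, so $\pi(H)=r(n^{1/e}-1)$ (compare \cite{LV}). This number divides $n-1$, because $r$ does not divide $n^{1/e}-1$. Hence $\beta(G)\ge(n-1)/2$, a contradiction. The groups in rows 2 and 3, and in row 5 with $q=2$, are extremely primitive \cite{MPS}. In row 4, the decomposition $W\oplus W^*$ has the required property, as we saw in Proposition \ref{p:ex}.

In each remaining case we obtain a contradiction by showing that $\beta(G)\ge cn^{4/7}$.

\case{Case 1. Rows $5$, $6$, $7$ and $12$, with $q>2$.}

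Let $v$ span a $1$-space over $\F_q$ which is fixed by a parabolic subgroup of $S$. Some element of $S$ multiplies $v$ by a scalar other than $1$. So $H_v$ is properly contained in the stabiliser of this $1$-space, and $v$ is not primitive. There are at least $cq^h$ such vectors, where $(h,\dim_{\F_q}V)$ is $(m-1,m)$ in row 5, $(7,8)$ in row 6, $(17,27)$ in row 7, and $(4,7)$, $(8,13)$ or $(16,25)$ in row 12.

\case{Case 2. Rows $8$--$11$.}

Here $V$ is a space of $m\times m$ matrices and $n\ge q^4$. Let $v$ have corank $1$, or corank $2$ if the matrices are alternating. The subgroup of $S$ that fixes both the left and the right radical of $v$ is proper and $H_v$-invariant, and for large $n$ it does not fix $v$. So $v$ is not primitive, by Lemma \ref{l:fix}(iii). There are at least $cn/q\ge cn^{3/4}$ such matrices.

\case{Case 3. Row $13$.}

Let $Y$ be a maximally split $F$-stable maximal torus, so that $N_S(Y)/Y^F$ is dihedral of order $12$. Every generic vector is fixed by a maximal torus. Hence the generic vectors are dense in the zero weight space of $Y$, and for large $q$ one of them, say $v$, lies in $V$. Then $S_v/Y^F$ is a $2$-group, so $N_S(Y)$ is an $H_v$-invariant subgroup lying strictly between $S_v$ and $S$. Thus $v$ is not primitive, and its orbit has size at least $cq^{24}=cn^{12/13}$.

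\medskip

All the rows have now been considered, and Theorem \ref{t:3} follows.

\end{document}
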